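\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ii}{\mathbf{i}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Deformed Donaldson--Thomas connections of higher rank]{Deformed Donaldson--Thomas connections of higher rank on manifolds with exceptional holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

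\begin{document}

\begin{abstract}
We prove that manifolds with holonomy $\Gtwo$ and $\Spin(7)$ can carry irreducible deformed Donaldson--Thomas (dDT) connections that are not instantons. On the Bryant--Salamon spinor bundles such connections exist in every rank $r\geq2$ and at every radius.

On the Bryant--Salamon bundles of $2$-forms we solve the equation in closed form, and find a critical radius at which the solutions become singular along a coassociative submanifold. We also give compact examples, among them a non-flat solution on a trivial bundle over a flat torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equations on line bundles}

Let $M$ be a $7$-manifold with a $\Gtwo$-structure $\varphi$ whose dual $4$-form $\psi=*\varphi$ is closed. A unitary connection with curvature $F$ is a \emph{deformed Donaldson--Thomas (dDT) connection}, or a deformed $\Gtwo$-instanton, if
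\begin{equation}\label{eq:G2}
F\wedge\psi+\tfrac16F^3=0.
\end{equation}
On an $8$-manifold with a $\Spin(7)$-structure $\Phi$, the dDT equations are
\begin{equation}\label{eq:Spin7}
\pi^2_7\bigl(F+\tfrac16*F^3\bigr)=0,\qquad \pi^4_7(F^2)=0,
\end{equation}
where $\pi^d_7$ is the projection to the $7$-dimensional summand $\Lambda^d_7\subset\Lambda^d$. Keeping only the terms linear in $F$ gives the \emph{instanton} equations $F\wedge\psi=0$ and $\pi_7^2F=0$ of \cite{DT}. The instanton equations are unchanged when the metric is multiplied by a constant $t^2$. In the dDT equations, the cubic term is instead multiplied by $t^{-4}$. It is a perturbation in the large radius regime, and the leading term in the small radius regime.

These equations appear in the work of Mari\~no--Minasian--Moore--Strominger \cite{MMMS}. Lee--Leung \cite{LL} obtained them as mirrors of the associative and Cayley conditions, and the form \eqref{eq:Spin7} is due to Kawai--Yamamoto \cite{KY-Cayley}. They are the counterparts in exceptional holonomy of the deformed Hermitian--Yang--Mills (dHYM) equation.

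Their theory has been developed on line bundles. Karigiannis--Leung \cite{KL} studied the Chern--Simons functional whose critical points solve \eqref{eq:G2}. Kawai--Yamamoto worked out the deformation theory \cite{KY-def} and showed that solutions minimise a volume functional \cite{KY-vol}. We recall one consequence.

\begin{theorem}[Kawai--Yamamoto]\label{thm:KY}
On a compact connected manifold with a torsion-free $\Gtwo$-structure, every dDT connection on a flat line bundle is flat.
\end{theorem}

Non-trivial examples came much later than the equations. Lotay--Oliveira \cite{LO} found the first ones, on $3$-Sasakian $7$-manifolds. Fowdar then constructed examples on a manifold with holonomy $\Gtwo$ \cite{Fow-G2}, and examples for Equation \eqref{eq:Spin7} \cite{Fow-Spin}. All of these are abelian.

\subsection{The equations in higher rank}

Equations \eqref{eq:G2} and \eqref{eq:Spin7} make sense on a Hermitian bundle of any rank, with the powers of $F$ formed by wedging forms and composing endomorphisms. This is also how the dHYM equation is extended to higher rank in \cite{CY}.

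\begin{definition}
A connection is \emph{irreducible} if its holonomy algebra acts irreducibly on the fibre. A dDT connection is \emph{strict} if it is not an instanton.
\end{definition}

Irreducible dHYM connections were constructed at large radius by Dervan--McCarthy--Sektnan \cite{DMS}, and at small radius, on a flag manifold, by Charbonneau--Oliveira--Sena-Dias \cite{COS}. For the dDT equations, dimension reduction gives two sources of solutions. An instanton pulled back from a $4$-manifold has $F^3=0$, so it solves \eqref{eq:G2}, but it is not strict. A dHYM connection of phase zero on a Calabi--Yau threefold $Z$ gives a solution on $S^1\times Z$, but the holonomy of this manifold is not exceptional.

This leaves the basic existence problem of the higher rank theory. Is there a strict irreducible dDT connection of rank at least two on a manifold with holonomy $\Gtwo$ or $\Spin(7)$? We know of no earlier example. We answer the question for both groups, with no restriction on the rank or on the radius.

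\begin{theorem}[All ranks and all radii; see Theorem \ref{thm:spinor}]\label{thm:A}
Let $M$ be the spinor bundle of $S^3$ or of $S^4$, with a Bryant--Salamon metric of any scale, so that its holonomy is $\Gtwo$ or $\Spin(7)$. For every $r\geq2$, the trivial bundle of rank $r$ on $M$ carries a one-parameter family of pairwise gauge inequivalent, strict, irreducible dDT connections. Their curvature decays quadratically at infinity.
\end{theorem}

The two remaining Bryant--Salamon manifolds are bundles of $2$-forms over $S^4$ and $\CP^2$. Their scale is a parameter $c>0$, normalised in Section \ref{ss:twoforms}. On these manifolds the equation becomes a quadratic equation, and its solution depends discontinuously on $c$.

\begin{theorem}[A critical radius; see Theorem \ref{thm:twoforms} and Proposition \ref{prop:wall}]\label{thm:B}
Let $(B,r)$ be $(S^4,2)$, $(S^4,3)$ or $(\CP^2,3)$, and put $c_*=\frac56(r-1)^2$. For each $c\neq c_*$ there is an explicit strict irreducible dDT connection of rank $r$ on the Bryant--Salamon manifold $\Lambda^2B$. Its curvature tends to zero at infinity if $c>c_*$, and is unbounded if $c<c_*$. As $c\to c_*$ from either side, these connections converge away from the zero section, and the curvature of the limit blows up along the zero section.
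\end{theorem}

The limit is singular in codimension three. In contrast, instantons with bounded energy subconverge away from a set of codimension at least four \cite{Tian}.

Our last theorem collects compact examples.

\begin{theorem}[See Propositions \ref{prop:sasaki}, \ref{prop:torus} and \ref{prop:large}]\label{thm:C}\leavevmode
\begin{enumerate}
\item Every $3$-Sasakian $7$-manifold, with its squashed nearly parallel $\Gtwo$-structure of any scale, carries three inequivalent strict irreducible dDT connections in each rank $r\geq2$.
\item Every flat $\Gtwo$-torus carries a strict irreducible dDT connection on the trivial bundle of rank four. In particular, Theorem \ref{thm:KY} fails in higher rank.
\item There is a compact manifold with holonomy $\Gtwo$ that carries an irreducible dDT connection of rank three at every sufficiently large radius.
\end{enumerate}
\end{theorem}

Part (3) is a perturbation of an instanton of Walpuski \cite{Wal}, and we do not prove that it is strict. The small radius regime on compact manifolds with holonomy exactly $\Gtwo$ or $\Spin(7)$ remains open.

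The classes of connections we use on the Bryant--Salamon manifolds are those in which Clarke \cite{Cla} and Oliveira \cite{Oli} found instantons. For the deformed equations there is a new difficulty: in a representation of $\SU(2)$, the form $F^3$ need not take values in $\su(2)$, and then the reduced system is overdetermined. Lemma \ref{lem:cube} gives a condition on the curvature that prevents this in all ranks at once. For Theorem \ref{thm:A}, the equations then become a single equation of special Lagrangian type.

\subsection{Organisation}
Section \ref{sec:geometry} describes the manifolds we use, all in terms of one set of structure equations. Section \ref{sec:algebra} computes the cubic term for $\SU(2)$-connections. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:spinor}, \ref{sec:twoforms} and \ref{sec:compact} respectively. The appendix contains the linear algebra needed for Equation \eqref{eq:Spin7}.

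\section{The geometry of the Bryant--Salamon manifolds}\label{sec:geometry}

\subsection{Structure equations}
Whenever $i,j,k$ occur together, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. We abbreviate $\xi_j\wedge\xi_k$ to $\xi_{jk}$, and similarly for other $1$-forms. Fix a basis $T_1,T_2,T_3$ of $\su(2)$ with $[T_i,T_j]=2T_k$.

Let $P\to(B,g_B)$ be a principal bundle with Lie algebra $\su(2)$. Let $\xi=\sum\xi_iT_i$ be a connection on $P$, with curvature $2\sum\omega_iT_i$. Then
\begin{equation}\label{eq:structure}
d\xi_i=2\omega_i-2\xi_{jk},\qquad d\omega_i=2\,\omega_j\wedge\xi_k-2\,\xi_j\wedge\omega_k.
\end{equation}
We consider two cases, labelled by an integer $m$. In both, $\xi$ is induced by the Levi-Civita connection, and the scale of $g_B$ is fixed by the formula for $\omega_i$.
\begin{itemize}
\item For $m=1$, $B=S^3$ and $P$ is the spin bundle. Here $\omega_i=-e_{jk}$, where $e_1,e_2,e_3$ is the tautological coframe. We set $v=0$.
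\item For $m=2$, $B=S^4$ and $P$ is a half-spin bundle. In Section \ref{ss:twoforms} we also allow the $\SO(3)$-bundle of the twistor fibration of $\CP^2$. Locally $\omega_i=-(e_{0i}+e_{jk})$ for an orthonormal coframe, and we set $v=e_{0123}$.
\end{itemize}
In both cases, for all indices $i$ and $l$,
\begin{equation}\label{eq:omega}
\omega_i\wedge\omega_l=2\delta_{il}\,v.
\end{equation}
Writing $\Sigma=\sum_i\xi_{jk}\wedge\omega_i$, Equation \eqref{eq:structure} gives
\begin{equation}\label{eq:dforms}
d\xi_{123}=2\Sigma,\qquad d\Bigl(\sum\xi_i\wedge\omega_i\Bigr)=12v+2\Sigma .
\end{equation}

\subsection{The spinor bundles}\label{ss:spinor}
Let $M_m=P\times_{\SU(2)}\mathbb H$ and let $s$ be the squared norm on the fibres. The complement of the zero section is $(0,\infty)\times P$. Given $c>0$, put
\begin{equation}\label{eq:pq}
q=c+2(m+1)s,\qquad p=\frac{1}{2m+1}\Bigl(q-c\,(c/q)^{\frac m{m+1}}\Bigr).
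\end{equation}
Thus $p$ is smooth on $[0,\infty)$ and positive for $s>0$, with $p(0)=0$ and $p'(0)=2$. Define
\begin{gather}
g=\frac{ds^2}{p}+p\sum\xi_i^2+q\,g_B,\qquad
\Omega_i=ds\wedge\xi_i+p\,\xi_{jk},\qquad \nu=p\,ds\wedge\xi_{123},\notag\\
\Psi=\nu+q\sum\Omega_i\wedge\omega_i+q^2v.\label{eq:Psi}
\end{gather}
The form $\Psi$ is closed, by Equation \eqref{eq:dforms} and the identity $(pq)'=2p+2q$.

\begin{theorem}[Bryant--Salamon \cite{BS}]
The metric $g$ extends to a complete metric on $M_m$. If $m=1$, it has holonomy $\Gtwo$ and $\psi=\Psi$. If $m=2$, it has holonomy $\Spin(7)$ and $\Phi=\Psi$.
\end{theorem}

Changing $c$ rescales the metric. At infinity, $s$ is comparable to the square of the distance to the zero section.

\subsection{The bundles of 2-forms}\label{ss:twoforms}
Take $m=2$, with $B=S^4$ or $\CP^2$. We write $\Lambda^2B$ for the rank three bundle associated to $P$ by the adjoint representation, and again $s$ for the squared norm on the fibres. The complement of the zero section is $(0,\infty)\times P/\U(1)$, where $\U(1)$ is generated by $T_1$. For $c>0$, put $h^4=8(s+c)$ and
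\[
\theta_1=\frac{ds}{2h\sqrt s},\qquad \theta_2=\frac{2\sqrt s}{h}\,\xi_3,\qquad \theta_3=-\frac{2\sqrt s}{h}\,\xi_2 .
\]
The $3$-form $\varphi=\theta_{123}+h^2\sum\theta_i\wedge\omega_i$ has metric $\sum\theta_i^2+h^2g_B$. Its dual is
\begin{equation}\label{eq:psi}
\psi=ds\wedge\Xi+4s\,\xi_{23}\wedge\omega_1+8(s+c)\,v,\qquad \Xi:=\xi_2\wedge\omega_2+\xi_3\wedge\omega_3 .
\end{equation}
Both forms are closed by Equation \eqref{eq:structure}. This is the Bryant--Salamon structure on $\Lambda^2B$. It is complete with holonomy $\Gtwo$, and the zero section is coassociative \cite{BS}. Here too, changing $c$ amounts to a rescaling.

\subsection{Squashed 3-Sasakian manifolds}\label{ss:sasaki}
On any $3$-Sasakian $7$-manifold, the contact forms $\xi_i$ and the transverse $2$-forms $\omega_i$ satisfy the equations of the case $m=2$, with $g_B$ the transverse metric. For $t>0$, the metric $t^2\bigl(g_B+\frac15\sum\xi_i^2\bigr)$ comes from a nearly parallel $\Gtwo$-structure \cite{GS,FKMS}, whose $4$-form is
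\begin{equation}\label{eq:squashed}
\psi_t=t^4\bigl(v+\tfrac15\Sigma\bigr).
\end{equation}

\section{The cubic term for $\SU(2)$-connections}\label{sec:algebra}

Let $\su(2)$ act on $\C^r$ by its irreducible representation, and keep the notation $T_i$ for the resulting matrices. An $\su(2)$-connection with curvature $F=\sum F_iT_i$ induces a unitary connection of rank $r$. Suppose the $2$-forms $F_1,F_2,F_3$ are linearly independent at some point. Then the values of the curvature span $\su(2)$, so by the Ambrose--Singer theorem the induced connection is irreducible.

For $u\in\R^3$, write $F_u=\sum u_iF_i$. Set
\[
K:=r^2-\tfrac73,\qquad \kappa:=(r-1)^2 .
\]
Both constants are positive for $r\geq2$.

\begin{lemma}\label{lem:cube}\leavevmode
\begin{enumerate}
\item Suppose there are $6$-forms $G_i$ such that $F_u^3=|u|^2\sum u_iG_i$ for all $u\in\R^3$. Then, for every $r\geq 2$,
\[F^3=-K\sum G_iT_i.\]
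\item If $r\in\{2,3\}$, then $F^3=-\kappa\bigl(\sum F_i^2\bigr)\wedge F$, with no hypothesis on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $2$-forms commute, polarising the hypothesis of (1) gives
\[F_a\wedge F_b\wedge F_l=\tfrac13\bigl(\delta_{ab}G_l+\delta_{al}G_b+\delta_{bl}G_a\bigr).\]
The Casimir element $C=\sum T_a^2$ acts as $1-r^2$. Hence
\[F^3=\tfrac13\sum_lG_l\Bigl(2C\,T_l+\sum_aT_aT_lT_a\Bigr).\]
Expanding $\sum_a[T_a,[T_a,T_l]]=-8T_l$ shows that $\sum_aT_aT_lT_a=(C+4)T_l$. As $C+\frac43=-K$, this proves (1).

For (2), the eigenvalues of $T_u=\sum u_iT_i$ are $\pm\ii|u|$ if $r=2$, and $0,\pm2\ii|u|$ if $r=3$. So $T_u^3=-\kappa|u|^2T_u$. This is a polynomial identity in $u$, and we may substitute the commuting forms $F_i$ for the $u_i$.
\end{proof}

The case $r=2$ of (2) also appears in the computation of the rank two dHYM equation in \cite{COS}.

\section{Solutions on the spinor bundles}\label{sec:spinor}

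\subsection{The dDT equations for invariant connections}
On the trivial bundle over $M_m$, consider
\begin{equation}\label{eq:ansatz}
A=a(s)\sum\xi_iT_i .
\end{equation}
In terms of the quaternionic fibre coordinate $\zeta$ and its covariant derivative $D\zeta$, we have $s\,\xi=\Im(\bar\zeta\,D\zeta)$. This form is smooth on all of $M_m$. Therefore $A$ is a smooth connection whenever $a$ is smooth on $[0,\infty)$ and $a(0)=0$.

By Equation \eqref{eq:structure}, the curvature has components
\begin{equation}\label{eq:F}
F_i=V_i+z\,q\omega_i,\qquad V_i:=x\,ds\wedge\xi_i+y\,p\,\xi_{jk},
\end{equation}
where
\begin{equation}\label{eq:xyz}
x=a',\qquad y=\frac{2a(a-1)}{p},\qquad z=\frac{2a}{q}.
\end{equation}
The forms $ds\wedge\xi_i$, $p\,\xi_{jk}$ and $q\omega_i$ are orthogonal, with squared norms $1$, $1$ and $m$.

\begin{proposition}\label{prop:reduction}
In rank $r$, the connection \eqref{eq:ansatz} is dDT if and only if
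\begin{equation}\label{eq:slag}
\Im\Bigl[(1+\ii\sqrt K\,x)(1+\ii\sqrt K\,y)(1+\ii\sqrt K\,z)^m\Bigr]=0 .
\end{equation}
It is an instanton if and only if $x+y+mz=0$.
\end{proposition}

\begin{proof}
For all indices $i$ and $l$ we have
\begin{equation}\label{eq:VV}
V_i\wedge V_l=2xy\,\delta_{il}\,\nu,\qquad V_i\wedge\Omega_l=(x+y)\,\delta_{il}\,\nu .
\end{equation}
Together with Equation \eqref{eq:omega}, the first identity shows that Lemma \ref{lem:cube}(1) applies, with
\[G_i=6\bigl(xyz\;\nu\wedge q\omega_i+z^2\,V_i\wedge q^2v\bigr).\]

Let $m=1$, so that $v=0$. By Equations \eqref{eq:Psi} and \eqref{eq:VV},
\[F_i\wedge\psi=(x+y+z)\,\nu\wedge q\omega_i .\]
Equation \eqref{eq:G2} reads $F_i\wedge\psi=\frac K6G_i$, that is, $x+y+z=Kxyz$. This is Equation \eqref{eq:slag}.

Now let $m=2$. The volume form is $\nu\wedge q^2v$, so
\[*(\nu\wedge q\omega_i)=q\omega_i,\qquad *(V_i\wedge q^2v)=y\,ds\wedge\xi_i+x\,p\,\xi_{jk}.\]
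The coefficient of $T_i$ in $F+\frac16*F^3$ is therefore
\[
(x-Kz^2y)\,ds\wedge\xi_i+(y-Kz^2x)\,p\,\xi_{jk}+z(1-Kxy)\,q\omega_i .
\]
By Lemma \ref{lem:spin7}(1), its $\Lambda^2_7$-component vanishes exactly when it is orthogonal to $\Omega_i+q\omega_i$. This condition is
\begin{equation}\label{eq:m2}
(x+y)(1-Kz^2)+2z(1-Kxy)=0,
\end{equation}
which is Equation \eqref{eq:slag}. The same computation without the cubic term gives the instanton equation.

It remains to check that $\pi^4_7(F^2)=0$. The matrix entries of $F^2$ are linear combinations of the forms $F_i\wedge F_l$. Each of these is a combination of $\nu$, $v$ and the symmetric expression $V_i\wedge\omega_l+V_l\wedge\omega_i$. All three are orthogonal to $\Lambda^4_7$, by Lemma \ref{lem:spin7}(2).
\end{proof}

\subsection{Existence of global solutions}
Define real functions $D(s,a)$ and $N(s,a)$ by
\[D+\ii\sqrt K\,N=(1+\ii\sqrt K\,y)(1+\ii\sqrt K\,z)^m.\]
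Explicitly,
\[
D=1-mKyz-(m-1)Kz^2,\qquad N=y+mz-(m-1)Kyz^2,
\]
and Equation \eqref{eq:slag} becomes
\begin{equation}\label{eq:ode}
D\,a'=-N .
\end{equation}
This equation is singular at $s=0$ and on the set $\{D=0\}$. We deal with these in turn.

\begin{lemma}\label{lem:local}
For every $\lambda\in\R$, Equation \eqref{eq:ode} has a unique smooth solution near $s=0$ with $a(0)=0$ and $a'(0)=\lambda$.
\end{lemma}

\begin{proof}
Write $a=sb$ and $p=sp_1$, where $p_1$ is smooth and $p_1(0)=2$. Then
\[y=\frac{2b(sb-1)}{p_1},\qquad z=\frac{2sb}{q}\]
are smooth functions of $(s,b)$. At $s=0$ they give $D=1$ and $N=-b$. So $R:=-b-N/D$ is smooth near $(0,\lambda)$ and vanishes identically on $\{s=0\}$. Equation \eqref{eq:ode} is $sb'=R$, and hence is equivalent to the regular equation $b'=R/s$. We solve this with $b(0)=\lambda$.
\end{proof}

\begin{lemma}\label{lem:global}
If $\lambda>0$, the solution of Lemma \ref{lem:local} exists on $[0,\infty)$, and satisfies $0<a<1$ and $D>0$ for all $s>0$.
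\end{lemma}

\begin{proof}
The inequalities hold for small $s>0$. Let $(0,s_1)$ be the largest interval on which the solution exists and satisfies them, and suppose that $s_1<\infty$. Put $Q=[s_1/2,s_1]\times[0,1]$. On $Q$ the functions $D$ and $N$ are smooth, and $y\leq0\leq z$.

We claim that $D$ has a positive lower bound along the solution on $[s_1/2,s_1)$. For $m=1$ this is clear, since $D\geq1$. For $m=2$ we have
\[
D=1-\frac{4K}{q^2}\,a^2\Bigl(1-2(1-a)\frac qp\Bigr).
\]
Consider a point of $Q$ where $D=0$. There, both $a^2$ and the bracket are positive and have positive $a$-derivative, so $\partial_aD<0$. Moreover, the non-zero complex number $D+\ii\sqrt KN$ has argument
\[\arctan(\sqrt Ky)+2\arctan(\sqrt Kz)\in(-\tfrac\pi2,\pi),\]
so $N>0$. By compactness, there is $\delta>0$ such that $N\geq\delta$ and $\partial_aD\leq-\delta$ on $Q\cap\{|D|\leq\delta\}$. Wherever $D\leq\delta$ along the solution, it follows that
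\[
\frac{d}{ds}D\bigl(s,a(s)\bigr)=\partial_sD-\frac{N}{D}\,\partial_aD\;\geq\;\frac{\delta^2}{D}-\max_Q|\partial_sD| .
\]
The right hand side is positive when $D$ is small, and the claim follows.

Consequently $a'$ is bounded near $s_1$. The solution therefore extends past $s_1$, with $D>0$ and $a(s_1)\in[0,1]$. The zero function solves Equation \eqref{eq:ode}, so $a(s_1)\neq0$ by uniqueness. If $a(s_1)=1$, then $y=0$ and $N=mz>0$ at $s_1$, so $a'(s_1)<0$. This is impossible, because $a<1$ before $s_1$. Thus $0<a(s_1)<1$, contradicting the maximality of $s_1$.
\end{proof}

\begin{theorem}\label{thm:spinor}
Let $m\in\{1,2\}$, $c>0$ and $r\geq2$. For every $\lambda>0$ there is a unique smooth dDT connection $A_\lambda$ of the form \eqref{eq:ansatz} on $M_m\times\C^r$ with $a'(0)=\lambda$. It is strict and irreducible, and $|F|=O(s^{-1})$ at infinity. Different values of $\lambda$ give gauge inequivalent connections.
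\end{theorem}

\begin{proof}
Existence and uniqueness follow from Proposition \ref{prop:reduction} and Lemmas \ref{lem:local} and \ref{lem:global}. For $s>0$ we have $z>0$, so the $F_i$ are linearly independent and $A_\lambda$ is irreducible.

Since $0<a<1$, both $y$ and $z$ are $O(s^{-1})$ as $s\to\infty$. Then $D\to1$, and so $x=-N/D=O(s^{-1})$ as well.

As $s\to0$ we have $(x,y,z)\to(\lambda,-\lambda,0)$. On the zero section, the gauge invariant function $|F|$ is thus a fixed positive multiple of $\lambda$, which distinguishes the connections.

Finally, suppose that $A_\lambda$ is an instanton, so that $x+y+mz=0$. For $m=1$, Equation \eqref{eq:slag} then gives $xyz=0$. For $m=2$, Equation \eqref{eq:m2} gives $z(z^2-xy)=0$. Both are false for small $s>0$, where $z>0$ and $xy<0$.
\end{proof}

\begin{remark}
No smallness of the curvature is involved here. Since $|F|$ is proportional to $\lambda$ on the zero section, the family is unbounded at each fixed radius.
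\end{remark}

\section{Solutions on the bundles of 2-forms}\label{sec:twoforms}

\subsection{The dDT equation for invariant connections}
In this section $(B,r)$ is one of the three pairs in Theorem \ref{thm:B}, so that $P$ has an associated bundle with fibre $\C^r$. On the pullback of this bundle to $\Lambda^2B$, consider
\begin{equation}\label{eq:ansatz2}
A=\xi_1T_1+a(s)\,(\xi_2T_2+\xi_3T_3),
\end{equation}
where $a$ is smooth on $[0,\infty)$ and $a(0)=1$. If $\zeta$ is the tautological section of the adjoint bundle, then $A-\xi$ is a constant multiple of $\frac{a-1}{s}[\zeta,D\zeta]$. So $A$ is smooth across the zero section. Its curvature has components
\begin{equation}\label{eq:F2}
F_1=2\omega_1+2(a^2-1)\,\xi_{23},\qquad F_l=da\wedge\xi_l+2a\,\omega_l\quad(l=2,3).
\end{equation}

By Lemma \ref{lem:cube}(2), Equation \eqref{eq:G2} says that
\[
F_i\wedge\psi_A=0\quad(i=1,2,3),\qquad\text{where }\ \psi_A:=\psi-\frac\kappa6\sum F_i^2 .
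\]
The equation can be solved because $\psi_A$ is again given by the Bryant--Salamon formula \eqref{eq:psi}, with a new radial variable and a new parameter.

\begin{lemma}\label{lem:psiA}
Put $\sigma=s+\frac\kappa3(1-a^2)$ and $\gamma=c-\frac\kappa2$. Then
\begin{equation}\label{eq:psiA}
\psi_A=d\sigma\wedge\Xi+4\sigma\,\xi_{23}\wedge\omega_1+8(\sigma+\gamma)\,v .
\end{equation}
If $A$ is dDT, then $w=a^2$ satisfies
\begin{equation}\label{eq:quadratic}
\tfrac\kappa3\,w^2-\bigl(s+c-\tfrac\kappa6\bigr)w+\gamma=0 .
\end{equation}
Conversely, if Equation \eqref{eq:quadratic} holds and $a$ has no zeros, then $A$ is dDT.
\end{lemma}

\begin{proof}
Equations \eqref{eq:omega} and \eqref{eq:F2} give
\[\sum F_i^2=4a\,da\wedge\Xi+8(a^2-1)\,\xi_{23}\wedge\omega_1+8(1+2a^2)\,v ,\]
and Equation \eqref{eq:psiA} follows from Equation \eqref{eq:psi}. Wedging with the curvature, we find
\begin{align*}
F_1\wedge\psi_A&=16\,\bigl[a^2(\sigma+\gamma)-\gamma\bigr]\,\xi_{23}\wedge v,\\
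F_l\wedge\psi_A&=4\,\bigl[2(\sigma+\gamma)\,da+a\,d\sigma\bigr]\wedge\xi_l\wedge v\qquad(l=2,3).
\end{align*}
The vanishing of the first bracket is Equation \eqref{eq:quadratic}. The differential of the first bracket is $a$ times the second, which proves the converse.
\end{proof}

Setting $\kappa=0$ in this computation shows that $A$ is an instanton only if $a^2(s+c)=c$.

\subsection{The large and small radius regimes}
Recall that $c_*=\frac{5\kappa}6$. The discriminant of Equation \eqref{eq:quadratic} is
\[
\Delta=\bigl(s+c-\tfrac\kappa6\bigr)^2-\tfrac{4\kappa}3\gamma=s^2+2\bigl(c-\tfrac\kappa6\bigr)s+(c-c_*)^2,
\]
and its roots are
\begin{equation}\label{eq:roots}
w_\pm=\frac3{2\kappa}\Bigl(s+c-\frac\kappa6\pm\sqrt\Delta\Bigr).
\end{equation}

\begin{theorem}\label{thm:twoforms}
If $c\neq c_*$, there is exactly one dDT connection of the form \eqref{eq:ansatz2}. It is strict and irreducible, and is given as follows.
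\begin{enumerate}
\item If $c>c_*$, then $a=\sqrt{w_-}$, and $|F|\to0$ at infinity.
\item If $c<c_*$, then $a=\sqrt{w_+}$, and $|F|\to\infty$ at infinity.
\end{enumerate}
If $c=c_*$, there is no dDT connection of this form.
\end{theorem}

\begin{proof}
Let $c\neq c_*$. We have $\Delta>0$ for all $s\geq0$. This follows from the first expression for $\Delta$ when $\gamma<0$, and from the second when $\gamma\geq0$. The roots $w_\pm$ are therefore smooth and never meet, so a continuous solution of Equation \eqref{eq:quadratic} is one of them throughout. At $s=0$ we have $\sqrt\Delta=|c-c_*|$. The condition $w(0)=1$ thus selects $w_-$ when $c>c_*$, and $w_+$ when $c<c_*$.

In the first case the two roots have positive sum and positive product, so $w_->0$. In the second case, the left hand side of Equation \eqref{eq:quadratic} equals $-s\leq0$ at $w=1$, so $w_+\geq1$. In both cases $a=\sqrt w$ is smooth and positive. Lemma \ref{lem:psiA} gives existence and uniqueness, and Equation \eqref{eq:F2} gives irreducibility.

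As $s\to\infty$, we have $s\,w_-\to\gamma$ and $w_+/s\to3/\kappa$. An instanton would have $sw\to c$, and $\gamma\ne c$, so the solutions are strict. For the behaviour of the curvature, note that
\begin{equation}\label{eq:norms}
|\omega_i|=\frac{\sqrt2}{h^2},\qquad |\xi_{23}|=\frac{h^2}{4s},\qquad |ds\wedge\xi_l|=h^2\quad(l=2,3),
\end{equation}
with $h^2\sim\sqrt{8s}$. In case (1), $a=O(s^{-1/2})$ and $a'=O(s^{-3/2})$, so $|F|=O(s^{-1/2})$. In case (2), the term $2(a^2-1)\xi_{23}$ of $F_1$ grows like $s^{1/2}$.

Finally, if $c=c_*$, Equation \eqref{eq:quadratic} becomes
\begin{equation}\label{eq:wall}
\tfrac\kappa3(w-1)^2=s\,w .
\end{equation}
For smooth $w$ with $w(0)=1$, the left hand side is $O(s^2)$ and the right hand side is not. So there is no solution.
\end{proof}

\subsection{The critical radius}

\begin{proposition}\label{prop:wall}
As $c\downarrow c_*$, and as $c\uparrow c_*$, the connections of Theorem \ref{thm:twoforms} converge smoothly on compact subsets of $\{s>0\}$. The limits are the dDT connections given respectively by $a_-$ and $a_+$, where
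\[
a_\pm=\sqrt{1+\frac{3s}{4\kappa}}\pm\sqrt{\frac{3s}{4\kappa}} .
\]
Near the zero section, the norm of the curvature of either limit is comparable to the inverse of the distance to the zero section.
\end{proposition}

\begin{proof}
On $\{s>0\}$, the roots \eqref{eq:roots} depend smoothly on $c$ near $c_*$. Equation \eqref{eq:wall} reads $a-a^{-1}=\pm\sqrt{3s/\kappa}$, whose positive solutions are $a_\pm$. As $s\to0$, the quantity $|a_\pm^2-1|$ is comparable to $s^{1/2}$, and $a_\pm'=O(s^{-1/2})$. By Equations \eqref{eq:F2} and \eqref{eq:norms}, $|F|$ is comparable to $s^{-1/2}$. The distance to the zero section is comparable to $s^{1/2}$.
\end{proof}

\section{Solutions on compact manifolds}\label{sec:compact}

\subsection{Nearly parallel manifolds}
We use the notation of Section \ref{ss:sasaki}. The following is a non-abelian counterpart of the examples in \cite{LO}.

\begin{proposition}\label{prop:sasaki}
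Let $t>0$ and $r\geq2$. There are exactly three non-zero constants $a$ for which $A=a\sum\xi_iT_i$ is a dDT connection of rank $r$ with respect to $\psi_t$. These connections are strict, irreducible and pairwise gauge inequivalent.
\end{proposition}

\begin{proof}
The curvature is $F_i=2a\,\omega_i+2a(a-1)\,\xi_{jk}$. Lemma \ref{lem:cube}(1) applies with $G_i=48a^3(a-1)\,\xi_{jk}\wedge v$, while Equation \eqref{eq:squashed} gives
\[F_i\wedge\psi_t=2t^4a\bigl(a-\tfrac35\bigr)\,\xi_{jk}\wedge v .\]
For $a\neq0$, the equation $F_i\wedge\psi_t=\frac K6G_i$ is therefore
\[f(a):=4Ka^2(a-1)-t^4\bigl(a-\tfrac35\bigr)=0.\]
The cubic $f$ has positive leading coefficient, with $f(0)>0$ and $f(1)<0$. So it has one root in each of $(-\infty,0)$, $(0,1)$ and $(1,\infty)$.

Since $f(\frac35)\neq0$, none of these gives an instanton. They are irreducible because $a\neq0$. The norms of the transverse and vertical parts of $F$ are gauge invariant. They determine $|a|$ and $|a-1|$, and hence $a$.
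\end{proof}

\subsection{Flat tori}
Let $\R^7=\R\oplus\C^3$, with coordinates $(x_0,z_1,z_2,z_3)$ and K\"ahler form $\omega=\frac\ii2\sum dz_l\wedge d\bar z_l$ on $\C^3$. After a linear change of coordinates, any constant $\Gtwo$-structure has
\[\psi=\tfrac12\omega^2-dx_0\wedge\Im(dz_1\wedge dz_2\wedge dz_3).\]
Let $\eta$ be the column vector with entries $dz_1,dz_2,dz_3$.

\begin{proposition}\label{prop:torus}
Let $\mu^4=\frac34$, with $\mu$ real. On the trivial bundle of rank four over any torus $\R^7/\Gamma$, the connection
\[A=\mu\begin{pmatrix}0&-\bar\eta^{\,T}\\ \eta&0\end{pmatrix}\]
is a strict irreducible dDT connection.
\end{proposition}

\begin{proof}
The curvature is block diagonal:
\[F=A\wedge A=-\mu^2\operatorname{diag}\bigl(\bar\eta^{\,T}\wedge\eta,\ \eta\wedge\bar\eta^{\,T}\bigr).\]
Since $\bar\eta^{\,T}\wedge\eta=2\ii\omega$, both blocks satisfy $F^3=-4\mu^4\,\omega^2\wedge F$. As $F$ has type $(1,1)$, we also have $F\wedge\psi=\frac12\omega^2\wedge F$, which is non-zero. Hence
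\[F\wedge\psi+\tfrac16F^3=\bigl(\tfrac12-\tfrac23\mu^4\bigr)\,\omega^2\wedge F=0 .\]

The holonomy algebra contains the values of $F$, which span the block diagonal part of $\su(4)$. It also contains the values of $\nabla F$. These are the brackets of the values of $A$ with those of $F$, and they span the off-diagonal part. So the holonomy algebra is $\su(4)$.
\end{proof}

\subsection{Holonomy $\Gtwo$ in the large radius regime}
For a $\Gtwo$-instanton $A_0$, consider the elliptic operator on adjoint-valued $0$-forms and $1$-forms given by
\[L(\chi,\alpha)=\bigl(d_{A_0}^*\alpha,\ d_{A_0}\chi+*(\psi\wedge d_{A_0}\alpha)\bigr).\]
It is invertible when $A_0$ has no parallel adjoint sections and is unobstructed.

\begin{theorem}[Walpuski \cite{Wal}]
There is a compact simply connected manifold with holonomy $\Gtwo$ that carries a $\Gtwo$-instanton $A_0$ on an $\SO(3)$-bundle for which $L$ is invertible.
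\end{theorem}

We deform $A_0$ by the usual device of adding a Higgs field, which makes the equation elliptic and then turns out to be parallel.

\begin{proposition}\label{prop:large}
For all sufficiently large $t$, the complex rank three bundle associated to this $\SO(3)$-bundle carries an irreducible dDT connection with respect to $t^4\psi$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cube}(2), the cube of the curvature of an $\SO(3)$-connection takes values in the adjoint bundle. With $A=A_0+\alpha$, we may therefore define
\[
\mathcal F(\varepsilon,\chi,\alpha)=\Bigl(d_{A_0}^*\alpha,\ d_A\chi+*\bigl(F_A\wedge\psi+\tfrac\varepsilon6F_A^3\bigr)\Bigr).
\]
This is a smooth map of H\"older spaces $\R\times C^{2,\beta}\to C^{1,\beta}$. It vanishes at the origin, where its derivative in $(\chi,\alpha)$ is $L$. The implicit function theorem gives a small zero $(\chi,\alpha)$ for each small $\varepsilon$. The system remains elliptic there, so this zero is smooth.

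By the Bianchi identity and $d\psi=0$, the $6$-form $F_A\wedge\psi+\frac\varepsilon6F_A^3$ is $d_A$-closed. Hence $d_A^*d_A\chi=0$, and integrating by parts gives $d_A\chi=0$. With $\varepsilon=t^{-4}$, the connection $A$ solves Equation \eqref{eq:G2} for $t^4\psi$.

Having no non-zero parallel adjoint section is an open condition, so it holds for $A$. The holonomy group of $A$ is connected, and every proper connected subgroup of $\SO(3)$ fixes a non-zero vector of the adjoint representation. The holonomy group is therefore $\SO(3)$, which acts irreducibly on $\C^3$.
\end{proof}

\appendix

\section{The summands $\Lambda^2_7$ and $\Lambda^4_7$}

We work at a point of $M_2$ away from the zero section. The cotangent space is the orthogonal sum of a vertical $4$-plane, spanned by $ds$ and the $\xi_i$, and a horizontal $4$-plane. Call a form \emph{mixed} if it has odd degree in each of the two planes. Write $\varpi_i=q\omega_i$ and $\nu'=q^2v$, so that
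\[\Phi=\nu+\sum\Omega_i\wedge\varpi_i+\nu' .\]
The $\Omega_i$ and the $\varpi_i$ span the self-dual $2$-forms of the two planes. Recall that the operator $J\beta=*(\Phi\wedge\beta)$ on $2$-forms has eigenvalues $3$ and $-1$, and that $\Lambda^2_7$ is the eigenspace for $3$. Recall also that $\Lambda^4_7$ consists of the forms $\beta\cdot\Phi$ with $\beta\in\Lambda^2_7$, where $2$-forms act as infinitesimal rotations.

\begin{lemma}\label{lem:spin7}\leavevmode
\begin{enumerate}
\item The space $\Lambda^2_7$ is spanned by the three forms $\Omega_i+\varpi_i$ together with some mixed forms.
\item The space $\Lambda^4_7$ is contained in the span of the three forms $\Omega_j\wedge\varpi_k-\Omega_k\wedge\varpi_j$ and the mixed forms. It is orthogonal to $\nu$, to $\nu'$, and to $V_i\wedge\varpi_l+V_l\wedge\varpi_i$ for all $i$ and $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $J$ preserves the space of mixed forms and its orthogonal complement. It acts as $-1$ on the anti-self-dual forms of each plane, and
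\[J\Omega_i=\Omega_i+2\varpi_i,\qquad J\varpi_i=2\Omega_i+\varpi_i .\]
This proves (1).

If $\beta$ is mixed, then so is $\beta\cdot\Phi$. The rotation $\Omega_i+\varpi_i$ preserves both planes, and annihilates $\nu$, $\nu'$, $\Omega_i$ and $\varpi_i$. It rotates each of the pairs $(\Omega_j,\Omega_k)$ and $(\varpi_j,\varpi_k)$ in its own span. So it sends $\Phi$ to a multiple of $\Omega_j\wedge\varpi_k-\Omega_k\wedge\varpi_j$.

Finally, the self-dual part of $V_i$ is $\frac12(x+y)\Omega_i$. The form $V_i\wedge\varpi_l+V_l\wedge\varpi_i$ is symmetric in $i$ and $l$, and so is orthogonal to these antisymmetric forms. It is also orthogonal to the mixed forms. The statements about $\nu$ and $\nu'$ follow by comparing degrees in the two planes.
\end{proof}

\begin{thebibliography}{MMMS00}

\bibitem[BS89]{BS} R.~L. Bryant and S.~M. Salamon, \emph{On the construction of some complete metrics with exceptional holonomy}, Duke Math. J. \textbf{58} (1989), 829--850.

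\bibitem[COS26]{COS} B. Charbonneau, G. Oliveira and R. Sena-Dias, \emph{Deformed Hermitian--Yang--Mills equation on the manifold of full flags}, arXiv:2607.08622.

\bibitem[Cla14]{Cla} A. Clarke, \emph{Instantons on the exceptional holonomy manifolds of Bryant and Salamon}, J. Geom. Phys. \textbf{82} (2014), 84--97.

\bibitem[CY18]{CY} T.~C. Collins and S.-T. Yau, \emph{Moment maps, nonlinear PDE, and stability in mirror symmetry}, arXiv:1811.04824.

\bibitem[DMS20]{DMS} R. Dervan, J.~B. McCarthy and L.~M. Sektnan, \emph{$Z$-critical connections and Bridgeland stability conditions}, arXiv:2012.10426.

\bibitem[DT98]{DT} S.~K. Donaldson and R.~P. Thomas, \emph{Gauge theory in higher dimensions}, in: The Geometric Universe, Oxford Univ. Press, 1998, 31--47.

\bibitem[Fow24]{Fow-Spin} U. Fowdar, \emph{Examples of deformed $\Spin(7)$-instantons/Donaldson--Thomas connections}, Comm. Math. Phys. \textbf{405} (2024).

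\bibitem[Fow25]{Fow-G2} U. Fowdar, \emph{Deformed $\Gtwo$-instantons on $\R^4\times S^3$}, Proc. Amer. Math. Soc. \textbf{153} (2025).

\bibitem[FKMS97]{FKMS} Th. Friedrich, I. Kath, A. Moroianu and U. Semmelmann, \emph{On nearly parallel $\Gtwo$-structures}, J. Geom. Phys. \textbf{23} (1997), 259--286.

\bibitem[GS96]{GS} K. Galicki and S. Salamon, \emph{Betti numbers of $3$-Sasakian manifolds}, Geom. Dedicata \textbf{63} (1996), 45--68.

\bibitem[KL09]{KL} S. Karigiannis and N.~C. Leung, \emph{Hodge theory for $\Gtwo$-manifolds: intermediate Jacobians and Abel--Jacobi maps}, Proc. Lond. Math. Soc. \textbf{99} (2009), 297--325.

\bibitem[KY21]{KY-Cayley} K. Kawai and H. Yamamoto, \emph{The real Fourier--Mukai transform of Cayley cycles}, Pure Appl. Math. Q. \textbf{17} (2021).

\bibitem[KY22a]{KY-def} K. Kawai and H. Yamamoto, \emph{Deformation theory of deformed Hermitian Yang--Mills connections and deformed Donaldson--Thomas connections}, J. Geom. Anal. \textbf{32} (2022).

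\bibitem[KY22b]{KY-vol} K. Kawai and H. Yamamoto, \emph{Mirror of volume functionals on manifolds with special holonomy}, Adv. Math. \textbf{405} (2022).

\bibitem[LL09]{LL} J.-H. Lee and N.~C. Leung, \emph{Geometric structures on $\Gtwo$ and $\Spin(7)$-manifolds}, Adv. Theor. Math. Phys. \textbf{13} (2009), 1--31.

\bibitem[LO22]{LO} J.~D. Lotay and G. Oliveira, \emph{Examples of deformed $\Gtwo$-instantons/Donaldson--Thomas connections}, Ann. Inst. Fourier \textbf{72} (2022), 339--366.

\bibitem[MMMS00]{MMMS} M. Mari\~no, R. Minasian, G. Moore and A. Strominger, \emph{Nonlinear instantons from supersymmetric $p$-branes}, J. High Energy Phys. (2000), no.~1, 005.

\bibitem[Oli14]{Oli} G. Oliveira, \emph{Monopoles on the Bryant--Salamon $\Gtwo$-manifolds}, J. Geom. Phys. \textbf{86} (2014), 599--632.

\bibitem[Tia00]{Tian} G. Tian, \emph{Gauge theory and calibrated geometry, I}, Ann. of Math. \textbf{151} (2000), 193--268.

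\bibitem[Wal16]{Wal} T. Walpuski, \emph{$\Gtwo$-instantons over twisted connected sums: an example}, Math. Res. Lett. \textbf{23} (2016), 529--544.

\end{thebibliography}
\end{document}
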